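\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\trop}{trop}
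\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vor}{Vor}

\begin{document}

\title[Faltings height and the maximum of a theta function]{Faltings height and the maximum of a theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong and Shokrieh expressed the stable Faltings height of a principally polarized abelian variety over $\overline{\qq}$ through the N\'eron--Tate height of a symmetric theta divisor and a sum of local terms, which at the finite places are tropical moments. We give a short proof of their result. It rests on one computation with Laurent series, which evaluates the local terms and shows that the norm of the theta function is largest at a two-torsion point of the skeleton.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 1$ over $\overline{\qq}$ with a principal polarization $\lambda$. Represent $\lambda$ by a symmetric effective divisor $\varTheta$, and let $s$ be a section of $L=\cO_A(\varTheta)$ with divisor $\varTheta$. Two heights are attached to these data: the stable Faltings height $\h_F(A)$, and the N\'eron--Tate height $\h'_L(\varTheta)$ of the cycle $\varTheta$.

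For $A$ with good reduction everywhere, Hindry \cite{hi} and Autissier \cite{aut} wrote the difference $\h_F(A)-2g\,\h'_L(\varTheta)$ as a sum of archimedean terms. Their starting point was the key formula of Moret-Bailly \cite{mb,mb2}. Autissier asked whether in general each place of bad reduction adds a positive rational multiple of $\log Nv$. He confirmed this for elliptic curves and Jacobians of genus two, and de Jong \cite{dj} did so for all Jacobians. Wagener \cite{wa} proved the corresponding lower bound for $\h_F(A)$. The question was settled by de Jong and Shokrieh \cite{djs}. In this note we give a simpler proof of their Theorems~\ref{A} and~\ref{B}.

\subsection{Main result}
Choose a number field $k$ over which $(A,\lambda)$ is defined and $A$ has semistable reduction. At each place $v$ the line bundle $L$ carries a canonical metric $\|\cdot\|_{L,v}$ over the complex or Berkovich analytic space $A_v^\an$. Let $\mu_{H,v}$ be the Haar probability measure of $A_v^\an$ if $v$ is archimedean. If $v$ is finite, let it be the Haar probability measure of the canonical skeleton $\varSigma_v\subset A_v^\an$, which is a real torus. Write $\|s\|_v$ for the $L^2(\mu_{H,v})$-norm of $s$ in the first case, and for its supremum norm over $A_v^\an$ in the second. The local terms are
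\begin{equation}\label{defI}
I(A_v,\lambda_v)=\log\|s\|_v-\int_{A_v^\an}\log\|s\|_{L,v}\dd\mu_{H,v}\,.
\end{equation}

\begin{mainthm}[de Jong--Shokrieh]\label{A}
With $\kappa_0=\log(\pi\sqrt2)$ one has
\[
\begin{split}
\h_F(A)={}&2g\,\h'_L(\varTheta)-\kappa_0\,g\\
&+\frac{2}{[k:\qq]}\Bigg(\sum_{v\in M(k)_0}I(A_v,\lambda_v)\log Nv+\sum_{v\in M(k)_\infty}I(A_v,\lambda_v)\Bigg).
\end{split}
\]
\end{mainthm}

\subsection{Tropical moments}
For finite $v$, the polarization presents $\varSigma_v$ as the quotient of a euclidean space by a lattice. We write $d$ for the resulting distance on $\varSigma_v$. The \emph{tropical moment} of $\varSigma_v$ is the mean value of the squared euclidean norm over the Voronoi polytope $\Vor(0)$ of the lattice.

\begin{mainthm}[de Jong--Shokrieh]\label{B}
For $v\in M(k)_0$, the tropical moment of $\varSigma_v$ equals $2I(A_v,\lambda_v)$. This number is rational, and it is zero precisely when $A$ has good reduction at $v$.
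\end{mainthm}

In particular \eqref{defI} does not depend on the choice of $\varTheta$. At an archimedean place this is clear, since any two choices are translates of each other.

\subsection{The method}
We derive both theorems from the following local statement, in which $\tau\colon A_v^\an\to\varSigma_v$ is the canonical retraction.

\begin{mainthm}\label{C}
Let $v\in M(k)_0$. There are $\gamma\in\rr$ and $\kappa\in\varSigma_v$ with $2\kappa=0$ such that
\[
\log\|s(x)\|_{L,v}\leq\gamma-\tfrac12\,d(\tau(x),\kappa)^2\qquad\text{for all }x\in A_v^\an\,,
\]
with equality for $x\in\varSigma_v$.
\end{mainthm}

The proof is a periodization. A Laurent expansion exhibits $\log\|s\|_{L,v}$ on the skeleton as an upper envelope of congruent paraboloids, centered at the points of one coset of the lattice. Since the envelope is periodic, all the paraboloids can be raised to the same height without changing it. No Laurent coefficient has to be computed.

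Integration then gives Theorem~\ref{B}. For Theorem~\ref{A}, the difficulty is that the key formula measures $s$ on a non-proper model of $A$, which sees only finitely many fibers of $\tau$. But this model contains the two-torsion points by definition. By Theorem~\ref{C} it therefore already sees the maximum of $s$.

We use three classical inputs, each also used in \cite{djs} and each stated below:
\begin{itemize}
\item non-archimedean uniformization, through which $\varSigma_v$ is defined;
\item the recursive formula for adelic intersection numbers, through which $\h'_L(\varTheta)$ is computed;
\item the key formula, in the form given by Bost \cite{bost}.
\end{itemize}
No result of \cite{djs} or of its sequels is used.

\subsection{Earlier work}
In \cite{djs}, the norm given by the model is found by comparing N\'eron functions with intersection multiplicities and evaluating at Shilov points. The model is then varied over all finite extensions of the base, so as to reach a dense subset of the skeleton. Theorem~\ref{B} is proved separately, by translating $L$ into a normal form and applying the theorem of Foster, Rabinoff, Shokrieh and Soto \cite[Theorem~4.9]{frss} on tropicalizations of Riemann theta functions. The global step relies on Gubler's determination of the canonical measure \cite[Corollary~7.3]{gu}, whose proof goes through Mumford models. We dispense with all of these steps. One model suffices, and Gubler's theorem is replaced by a dominated convergence argument.

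The statement of Theorem~\ref{C} is known. The equality, with $\kappa$ called the tropical theta characteristic, is deduced from \cite{frss} in \cite[Theorem~B and Section~4]{djs2}, where it is also noted that $2\kappa=0$ for symmetric $L$. The inequality then follows from \cite[Corollary~10.4]{djs}. Botero, Burgos Gil, Holmes and de Jong \cite{bbhj} build on \cite{djs2} and on logarithmic geometry to extend the key formula over a compactified moduli space. Fourier expansions of non-archimedean theta functions are classical, see \cite{bl,fc,frss}.

Our contribution consists of the proof of Theorem~\ref{C} by periodization, the use of $2\kappa=0$ to obtain Theorem~\ref{A}, and the argument of Section~\ref{sec:measure}.

\subsection{Structure of the paper}
Sections~\ref{sec:metrics} and~\ref{sec:unif} collect background. Theorems~\ref{C} and~\ref{B} are proved in Sections~\ref{sec:theta} and~\ref{sec:B}. Two further local facts, on models and on measures, occupy Sections~\ref{sec:models} and~\ref{sec:measure}. Sections~\ref{sec:key} and~\ref{sec:NT} treat the two heights, and Section~\ref{sec:A} contains the proof of Theorem~\ref{A}.

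\subsection*{Notation and terminology}
The set $M(k)$ is the disjoint union of the set $M(k)_0$ of finite places of $k$ and the set $M(k)_\infty$ of embeddings $k\to\cc$. For finite $v$, the residue field has $Nv$ elements, and $\cc_v$ is the completed algebraic closure of $k_v$. We normalize its absolute value by $\log|\varpi|=-1$ for a uniformizer $\varpi$ of $k_v$. All group laws are written additively.

In Sections~\ref{sec:metrics}--\ref{sec:measure} we fix a finite place $v$ and drop it from the notation. We write $R$ for the valuation ring of $k_v$ and put $F=\cc_v$, with valuation ring $F^\circ$ and residue field $\widetilde F$. Analytic spaces are taken over $F$. Their $F$-points are dense in all the cases that we consider.

\section{Canonical metrics}\label{sec:metrics}

Let $\cX$ be a smooth separated scheme of finite type over $R$ or $F^\circ$. The points of the analytified generic fiber that have a reduction in $\cX$ form a compact analytic domain $\cX^\circ$, whose set of $F$-points is $\cX(F^\circ)$. A line bundle on $\cX$ has a continuous \emph{model metric} over $\cX^\circ$, for which local generators have norm one.

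For a line bundle $N$, respectively a real function $\rho$, on a commutative group, put
\[
\cD_3N=\bigotimes_{I}m_I^*N^{\otimes(-1)^{\sharp I}}\,,\qquad
\cD_3\rho=\sum_I(-1)^{\sharp I}\rho\circ m_I\,.
\]
Here $I$ runs over the non-empty subsets of $\{1,2,3\}$ and $m_I(x_1,x_2,x_3)=\sum_{i\in I}x_i$. A \emph{cubical structure} on $N$ is a trivialization of $\cD_3N$, subject to conditions \cite[I.2.4.5]{mb} that we shall not need. By the theorem of the cube, a rigidified line bundle on an abelian scheme has exactly one cubical structure compatible with its rigidification. We call a metric \emph{cubical} if the cubical structure has norm one. The model metric of a cubical line bundle is evidently cubical.

Fix a rigidification of $L$. The \emph{canonical metric} $\|\cdot\|_L$ is the unique continuous metric for which the rigidified isomorphisms $[n]^*L\cong L^{\otimes n^2}$, $n\in\zz$, are isometries; see \cite[Theorem~2.2]{zh} or \cite[Example~3.7]{gu}. The rigidification has norm one. The metric is cubical, because the logarithm of the norm of the cubical structure is a bounded function $\delta$ on $A(F)^3$ with $\delta(2x)=4\delta(x)$.

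The following is the usual uniqueness argument of N\'eron and Tate.

\begin{lem}\label{bounded}
A bounded real function $\rho$ on an abelian group with $\cD_3\rho=0$ is zero.
\end{lem}

\begin{proof}
The hypothesis says that $\rho(x+y)-\rho(x)-\rho(y)$ is biadditive. Being bounded, it vanishes. So $\rho$ is additive and bounded, hence zero.
\end{proof}

\section{Non-archimedean uniformization}\label{sec:unif}

We recall the theory of Raynaud and Bosch--L\"utkebohmert, together with the definitions of the objects in Theorem~\ref{C}.

\subsection{The Raynaud extension}
See \cite[Section~1]{bl}, \cite[Chapter~II]{fc} and \cite[Section~6.5]{be}. There is an extension
\[
0\longrightarrow T\longrightarrow\cE\overset{q}{\longrightarrow}\cB\longrightarrow0
\]
of an abelian scheme by a split torus over $F^\circ$, with the following properties. Let $E$ and $B$ be the generic fibers of $\cE$ and $\cB$. Let $X$ be the character group of $T$ and put $V=\Hom(X,\rr)$. Then $X=0$ if and only if $A$ has good reduction. There is a uniformization $p\colon E^\an\to E^\an/Y=A^\an$, with $Y$ a discrete subgroup of $E(F)$. There is also a continuous map $\trop\colon E^\an\to V$, additive on points with values in any complete extension of $F$, which identifies $Y$ with a full lattice in $V$. It induces
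\[
\tau\colon A^\an\longrightarrow\varSigma=V/Y\,.
\]
Finally, $p$ maps $\trop^{-1}(0)=\cE^\circ$ isomorphically onto $G^\circ$, where $G$ is the identity component of the N\'eron model of $A$ over $R$.

It follows that
\begin{equation}\label{torsion}
\tau^{-1}(0)=G^\circ\qquad\text{and}\qquad\tau(A[n])=\varSigma[n]\quad\text{for }n\geq1\,.
\end{equation}
For the second equality, take $y\in Y$ and solve $nz=y$ in the divisible group $E(F)$. Then $p(z)$ is an $n$-torsion point above the class of $y/n$.

\subsection{Line bundles}
The principal polarization induces an isomorphism $\varPhi\colon Y\to X$, and the rule
\[
[y,\nu]=\langle\varPhi(y),\nu\rangle\,,\qquad y\in Y\,,\ \nu\in V\,,
\]
extends to an inner product on $V$. This is the euclidean structure used in Theorems~\ref{B} and~\ref{C}. We write $\|\nu\|^2=[\nu,\nu]$.

By the non-archimedean Appell--Humbert theorem \cite[Theorem~6.7]{bl}, there is a rigidified line bundle $\cM$ on $\cB$, with generic fiber $M$, such that $p^*L=q^*M$ as rigidified analytic line bundles. Let $\|\cdot\|_M$ be the pullback of the model metric of $\cM$. The same theorem gives the factor of automorphy of $p^*L$; see also \cite[Section~3]{frss}. We need only its norm: there is a function $c\colon Y\to\rr$ such that
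\begin{equation}\label{automorphy}
\log\|p^*t(z+y)\|_M=\log\|p^*t(z)\|_M+c(y)+[y,\trop z]
\end{equation}
for all $z\in E^\an$, all $y\in Y$ and every generator $t$ of $L$ near $p(z)$.

\subsection{The skeleton}
By a \emph{chart} we mean an affine open $U\subset\cB$ meeting the special fiber, together with trivializations over $U$ of $\cM$ and of the $T$-torsor $\cE$. The sets $q^{-1}(U^\circ)=U^\circ\times T^\an$ cover $E^\an$. On such a set, the characters $\chi^u$ of $T$ satisfy $\log|\chi^u(z)|=-\langle u,\trop z\rangle$.

An analytic function on $U^\circ\times T^\an$ is a Laurent series $f=\sum_{u\in X}f_u\chi^u$. Its coefficients are analytic functions on $U^\circ$ whose supremum norms $|f_u|_U$ satisfy $|f_u|_U\,\mathrm{e}^{-\langle u,\nu\rangle}\to0$ for each $\nu\in V$. The multiplicative norm
\begin{equation}\label{gauss}
|f(\sigma(\nu))|=\max_{u\in X}\,|f_u|_U\,\mathrm{e}^{-\langle u,\nu\rangle}
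\end{equation}
defines a point $\sigma(\nu)\in E^\an$ that does not depend on the chart. The map $\sigma$ is a continuous $Y$-equivariant section of $\trop$, so it descends to a section of $\tau$. The image of the latter is by definition the \emph{canonical skeleton}, and we identify it with $\varSigma$. See \cite[Section~6.5]{be} and \cite[Example~7.2]{gu}.

\section{The norm of a theta function}\label{sec:theta}

We first compare the two metrics on $p^*L=q^*M$. The comparison is known, see \cite[Th\'eor\`eme~D]{hi}, \cite[Corollary~3.6]{we} and \cite[Example~8.15]{gk}, but a proof takes only a few lines.

\begin{lem}\label{compare}
There is a vector $\nu_0\in V$ such that, with $Q(\nu)=\frac12\|\nu\|^2-[\nu_0,\nu]$, we have
\[
\log\|\cdot\|_L=\log\|\cdot\|_M-Q\circ\trop\qquad\text{on }E^\an\,.
\]
\end{lem}

\begin{proof}
The function $\rho=\log(\|\cdot\|_M/\|\cdot\|_L)$ is continuous on $E^\an$ and vanishes at the origin. By \eqref{automorphy},
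\begin{equation}\label{rho}
\rho(z+y)=\rho(z)+c(y)+[y,\trop z]\,.
\end{equation}
Taking $z=0$ gives $c=\rho|_Y$. Taking $z\in Y$ then shows that $\frac12\|y\|^2-c(y)$ is additive in $y$, so it equals $[\nu_0,y]$ for some $\nu_0\in V$. With this choice, $Q\circ\trop$ also satisfies \eqref{rho}. Hence $\varepsilon=\rho-Q\circ\trop$ descends to the compact space $A^\an$, and is bounded.

The cubical structures of $L$ and $M$ pull back to two trivializations of $\cD_3(p^*L)$. Their quotient is an analytic function $h$ on $(E^3)^\an$ with $h(0)=1$. Both metrics are cubical and $\cD_3Q=0$, so $\log|h|=\cD_3\rho=\cD_3\varepsilon$ on $E(F)^3$. Thus $h$ is bounded. In a product of charts its Laurent series can therefore involve only the trivial character. So $h$ comes from the proper variety $B^3$, and $h=1$. Lemma~\ref{bounded} now gives $\varepsilon=0$ on $E(F)$, and hence everywhere by continuity.
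\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In a chart, $p^*s$ is a Laurent series $f=\sum_uf_u\chi^u$, and Lemma~\ref{compare} reads
\begin{equation}\label{inchart}
\log\|s(p(z))\|_L=\log|f(z)|-Q(\trop z)\,.
\end{equation}
By \eqref{gauss} and the ultrametric inequality, $|f(z)|\leq|f(\sigma(\trop z))|$. Since the charts cover, we obtain
\begin{equation}\label{maxprinciple}
\|s(x)\|_L\leq\|s(\tau(x))\|_L\qquad\text{for all }x\in A^\an\,.
\end{equation}

It remains to compute $\phi(\nu)=\log\|s(p(\sigma(\nu)))\|_L$. Fix one chart. As $\varPhi$ is bijective, we can write each $u\in X$ as $-\varPhi(y)$ with $y\in Y$. We insert \eqref{gauss} into \eqref{inchart} and complete the square:
\begin{align*}
\phi(\nu)&=\max_{y\in Y}\Big(\log|f_{-\varPhi(y)}|_U+[\nu_0+y,\nu]-\tfrac12\|\nu\|^2\Big)\\
&=\max_{y\in Y}\Big(\gamma_y-\tfrac12\|\nu-\nu_0-y\|^2\Big)\,,
\end{align*}
where the $\gamma_y\in\rr\cup\{-\infty\}$ do not depend on $\nu$. By its definition $\phi$ is $Y$-periodic. With $\gamma=\sup_y\gamma_y$, it follows that
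\begin{align*}
\phi(\nu)=\sup_{y'\in Y}\phi(\nu+y')
&=\sup_{y\in Y}\,\sup_{y'\in Y}\Big(\gamma_y-\tfrac12\|\nu-\nu_0+y'-y\|^2\Big)\\
&=\gamma-\tfrac12\min_{y\in Y}\|\nu-\nu_0-y\|^2\,.
\end{align*}
Here $\gamma=\phi(\nu_0)<\infty$. Also $\gamma>-\infty$, since otherwise \eqref{maxprinciple} would force $s=0$. Let $\kappa\in\varSigma$ be the class of $\nu_0$. We have proved the equality in the theorem, and \eqref{maxprinciple} gives the inequality.

In particular, $\|s\|_L$ attains its maximum at $\kappa$, and every point where it does so lies in $\tau^{-1}(\kappa)$. The isometry $[-1]^*L\cong L$ induces an involution of the line $H^0(A,L)$, which sends $s$ to $\pm s$. So $\|s\|_L$ is invariant under $[-1]$, and it attains its maximum in $\tau^{-1}(-\kappa)$ as well. Therefore $\kappa=-\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{sec:B}

By Theorem~\ref{C}, the supremum of $\log\|s\|_L$ over $A^\an$ is $\gamma$, and
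\[
I(A,\lambda)=\frac12\int_\varSigma d(x,\kappa)^2\dd\mu_H(x)=\frac12\int_\varSigma d(x,0)^2\dd\mu_H(x)\,.
\]
Up to a null set, $\Vor(0)$ is a fundamental domain for $Y$, and on it $d(\nu,0)=\|\nu\|$. So the last integral is the tropical moment. It vanishes if and only if $V=0$, that is, if and only if $A$ has good reduction.

For $y,y'\in Y$, the number $[y,y']=\langle\varPhi(y),\trop y'\rangle$ lies in $\log|F^\times|=\qq$. In coordinates given by a basis of $Y$, the tropical moment is thus the integral of a rational polynomial over a rational polytope of volume one. Hence it is rational.\qed

\section{Semistable models}\label{sec:models}

By a \emph{semistable model} of $A$ over a Dedekind ring we mean a smooth separated group scheme of finite type with generic fiber $A$ and semiabelian identity component. Over $R$, this identity component is $G$ by \cite[7.4, Proposition~3]{blr}.

Assume in this section that $L$, its rigidification and $s$ are defined over $k_v$. Let $\cA$ be a semistable model over $R$, and let $\cL$ be a cubical line bundle on $\cA$ extending the cubical line bundle $L$. The $R$-module $H^0(\cA,\cL)$ is free of rank one \cite[VI.1.4.2]{mb}. Let $\ord(s)$ be the integer $m$ for which $\varpi^{-m}s$ is a generator.

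\begin{prop}\label{lattice}
If $\cA(F^\circ)$ contains the two-torsion points of $A(F)$, then
\[
\ord(s)=-\log\sup_{x\in A^\an}\|s(x)\|_L\,.
\]
\end{prop}

\begin{proof}
The logarithm of the ratio between the model metric of $\cL$ and the canonical metric is continuous on the compact set $\cA^\circ$. On the group $\cA(F^\circ)$ it is annihilated by $\cD_3$, since both metrics are cubical. By Lemma~\ref{bounded} and density, the two metrics agree on $\cA^\circ$.

After scaling, we may assume that $s$ generates $H^0(\cA,\cL)$. Then $\|s\|_L\leq1$ on $\cA^\circ$. As $s$ is not divisible by $\varpi$ and the special fiber is smooth, $s$ is non-zero at some point of $\cA(\widetilde F)$. This point lifts to $\cA(F^\circ)$, so the supremum of $\|s\|_L$ over $\cA^\circ$ is~$1$.

By Theorem~\ref{C}, the supremum over $A^\an$ is attained at a point $\kappa\in\varSigma[2]$. By \eqref{torsion} we have $\kappa=\tau(a)$ for some $a\in A[2]$, and
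\[
\kappa\in\tau^{-1}(\kappa)=a+G^\circ\subset\cA^\circ\,.
\]
So the two suprema are equal.
\end{proof}

\begin{remark}
The hypothesis on two-torsion cannot be dropped. Take a Tate curve with parameter of valuation $\ell$, and let $\varTheta$ be the origin. Then $\varSigma$ is a circle of length $\sqrt\ell$, and $\kappa$ is its point of order two. For $\cA=G$, a generator of $H^0(\cA,\cL)$ therefore has supremum norm $\mathrm{e}^{\ell/8}$. The corresponding statement \cite[Corollary~10.7]{djs} should be read with this hypothesis, which holds where it is applied.
\end{remark}

\section{Translation-invariant measures}\label{sec:measure}

The next proposition takes the place of \cite[Corollary~7.3]{gu}, and a reader who prefers to quote that result may skip it. The idea is that a generic translation moves every point onto the skeleton. It is suggested by Berkovich's construction of the retraction \cite[Section~6.5]{be}. Compare also the equidistribution of torsion points in \cite{tang}.

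\begin{prop}\label{measure}
Let $\mu$ be a Radon probability measure on $A^\an$ that is invariant under translation by the torsion points of $A(F)$. Then
\[
\int_{A^\an}\log\|s\|_L\dd\mu=\int_\varSigma\log\|s\|_L\dd\mu_H\,.
\]
\end{prop}

\begin{proof}
By \eqref{torsion}, the measure $\tau_*\mu$ is invariant under a dense subgroup of $\varSigma$, so it equals $\mu_H$. In view of \eqref{maxprinciple}, it suffices to show that the open set
\[
W=\{x\in A^\an:\|s(x)\|_L<\|s(\tau(x))\|_L\}
\]
has measure zero. We will find torsion points $a_1,a_2,\ldots$ such that each $x\in A^\an$ satisfies $x+a_i\notin W$ for all large $i$. Then $\mu(W)=\int\mathbf 1_W(x+a_i)\dd\mu(x)$ tends to $0$ by dominated convergence, as required.

The special fiber of $\cE$ is a semiabelian variety over the countable field $\widetilde F$. List its proper closed subsets as $Z_1,Z_2,\ldots$. Its torsion points of order invertible in $\widetilde F$ are Zariski dense, and they lift to torsion points of $\cE(F^\circ)$. So we can choose a torsion point $b_i\in\cE(F^\circ)$ whose reduction avoids $Z_1\cup\dots\cup Z_i$. Every subsequence of the reductions is Zariski dense. This property survives extension of the residue field and translation. Put $a_i=p(b_i)$.

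Let $x\in A^\an$, and lift it to a point $z\in E(F')$ over a complete extension $F'$ of $F$. Put $\nu=\trop z$. In a suitable chart we have $z=(w,t)$ with $w\in U(F'^\circ)$ and $t\in T(F')$. Thus $z=e+t$ with $e=(w,1)\in\cE(F'^\circ)$. Let $f=\sum_uf_u\chi^u$ represent $p^*s$ in this chart. The number $|f(\sigma(\nu))|=\max_u|f_u|_U|\chi^u(t)|$ is non-zero by Theorem~\ref{C}. Since $|f_u|_U\in|F|$, it equals $|\alpha|$ for some $\alpha\in F'^\times$. The coefficients of the series
\[
\alpha^{-1}f(\,\cdot+t)=\sum_u\alpha^{-1}\chi^u(t)f_u\,\chi^u
\]
have norms that tend to $0$ and have maximum $1$. As $U$ is smooth, this series reduces to a non-zero regular function on the special fiber of $U\times T$ over the residue field of $F'$.

The locus where that function does not vanish is a non-empty open subset of the special fiber of $\cE$ over the same field. It therefore contains the reduction of $e+b_i$ for all large $i$. For these $i$ we get $|f(z+b_i)|=|f(\sigma(\nu))|$. Since $\trop(z+b_i)=\nu$, formula \eqref{inchart} shows that $x+a_i\notin W$.
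\end{proof}

\section{The key formula}\label{sec:key}

We return to the number field $k$, and assume that $L$, its rigidification and $s$ are defined over $k$. At $v\in M(k)_\infty$, the canonical metric is the smooth metric with translation-invariant curvature for which the rigidification has norm one.

Since $A$ is semistable over $k$, the number $[k:\qq]\,\h_F(A)$ is the Arakelov degree of the module of invariant $g$-forms on the N\'eron model. As in \cite{aut,djs}, the norms are given by $\|\alpha\|^2=2^{-g}\big|\int_{A_v^\an}\alpha\wedge\overline\alpha\big|$.

A \emph{Moret-Bailly model} of $(A,L)$ is a semistable model $\pi\colon\cA\to\Spec\cO_k$ together with a cubical extension $\cL$ of $L$, such that the kernel of the polarization attached to $L^{\otimes2}$ extends to a finite flat subgroup scheme of $\cA$. In our case this kernel is $\ker(2\lambda)=A[2]$. By the valuative criterion of properness, such a model satisfies the hypothesis of Proposition~\ref{lattice} at each finite place.

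\begin{thm}[Moret-Bailly, Bost {\cite[Theorem~4.10 (i), (v)]{bost}}]\label{key}
A Moret-Bailly model exists after a finite extension of $k$. For any such model, $\pi_*\cL$ is a line bundle, and when it is equipped with the $L^2$-metrics one has
\[
[k:\qq]\,\big(\h_F(A)+\kappa_0\,g\big)=-2\,\widehat{\deg}\;\overline{\pi_*\cL}\,.
\]
\end{thm}

Bost has $(2\pi)^{-g}$ in place of $2^{-g}$ in the norm on $g$-forms. This adds $\frac g2\log\pi$ to the height, so that his constant $\frac g2\log2\pi$ becomes $\kappa_0\,g$ here. The Arakelov degree is by definition
\begin{equation}\label{degree}
\widehat{\deg}\;\overline{\pi_*\cL}=\sum_{v\in M(k)_0}\ord_v(s)\log Nv-\sum_{v\in M(k)_\infty}\log\|s\|_v\,.
\end{equation}
By flat base change, $\ord_v(s)$ is the integer considered in Section~\ref{sec:models}.

\section{N\'eron--Tate heights}\label{sec:NT}

Put $n_v=\log Nv$ for $v\in M(k)_0$ and $n_v=1$ for $v\in M(k)_\infty$. The canonical metrics make $L$ into a semipositive adelic line bundle $\hat L$ with $[2]^*\hat L\cong\hat L^{\otimes4}$, see \cite{zh}. The cycle $\varTheta$ has dimension $g-1$ and degree $g!$, so its N\'eron--Tate height is
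\begin{equation}\label{defNT}
\h'_L(\varTheta)=\frac{\langle\hat L^{g}\,|\,\varTheta\rangle}{[k:\qq]\,g\cdot g!}\,.
\end{equation}
The recursive formula of Chambert-Loir and Thuillier \cite[Th\'eor\`eme~4.1]{clt} states that
\begin{equation}\label{recursion}
\langle\hat L^{g+1}\,|\,A\rangle=\langle\hat L^{g}\,|\,\varTheta\rangle-\sum_{v\in M(k)}n_v\int_{A_v^\an}\log\|s\|_{L,v}\;c_1(\hat L)^g_v\,.
\end{equation}
For archimedean $v$, the measure $c_1(\hat L)_v^g$ is the top power of the curvature form, which is $g!\,\mu_{H,v}$. For finite $v$ it is the measure of Chambert-Loir, of which we use only the formal properties; see \cite{cl} and \cite[Section~3]{gu}. It is a positive Radon measure of mass $g!$. It is homogeneous of degree $g$ in the metrized line bundle, and compatible with isomorphisms of varieties and isometries of line bundles over $\cc_v$.

The following is \cite[Theorem~14.1]{djs}. We argue as is done there, with Proposition~\ref{measure} in place of Gubler's theorem.

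\begin{prop}\label{NT}
One has
\[
g\,[k:\qq]\,\h'_L(\varTheta)=\sum_{v\in M(k)}n_v\int_{A_v^\an}\log\|s\|_{L,v}\dd\mu_{H,v}\,.
\]
\end{prop}

\begin{proof}
The projection formula for $[2]$ gives $4^{g+1}\langle\hat L^{g+1}|A\rangle=4^g\langle\hat L^{g+1}|A\rangle$. So the left-hand side of \eqref{recursion} is zero.

Let $v$ be finite and let $a\in A(\cc_v)$ be killed by $n\geq1$. Translation by $a$ preserves the metrized line bundle $[n]^*L\cong L^{\otimes n^2}$ over $\cc_v$, and hence the measure $c_1(\hat L)^g_v$. By Proposition~\ref{measure}, we may replace this measure by $g!\,\mu_{H,v}$ in \eqref{recursion}. The result now follows from \eqref{defNT}.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{sec:A}

The formula is unaffected by a finite extension $k'/k$. Indeed, each complex embedding of $k$ has $[k':k]$ extensions. At a finite place $w\mid v$ with ramification index $e_w$, our normalization of absolute values gives $I(A_w,\lambda_w)=e_wI(A_v,\lambda_v)$, while $\sum_{w\mid v}e_w\log Nw=[k':k]\log Nv$.

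We may therefore assume that $L$ and $s$ are defined over $k$ and that $(A,L)$ has a Moret-Bailly model. Proposition~\ref{lattice} gives $\ord_v(s)=-\log\|s\|_v$ at every finite place. Combining this with Theorem~\ref{key} and \eqref{degree}, and then using \eqref{defI} and Proposition~\ref{NT}, we find
\begin{align*}
[k:\qq]\,\big(\h_F(A)+\kappa_0\,g\big)
&=2\sum_{v\in M(k)}n_v\log\|s\|_v\\
&=2\sum_{v\in M(k)}n_v\bigg(\int_{A_v^\an}\log\|s\|_{L,v}\dd\mu_{H,v}+I(A_v,\lambda_v)\bigg)\\
&=2g\,[k:\qq]\,\h'_L(\varTheta)+2\sum_{v\in M(k)}n_v\,I(A_v,\lambda_v)\,.
\end{align*}
Dividing by $[k:\qq]$ gives the theorem.\qed

\end{document}
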